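\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Higher $\infty-$eigenvalues and the Weyl law in the plane]{Higher eigenvalues of local/nonlocal $p-$Laplacians as $p\to\infty$: geometric characterization and the sharp Weyl law in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_k(p)$ be the $k$-th variational Dirichlet eigenvalue of the $p-$Laplacian, of the fractional $p-$Laplacian, or of their sum, in a bounded open set $\Omega$. We give a geometric characterization of $\Lambda_k=\lim_{p\to\infty}\lambda_k(p)^{1/p}$ for every $k$, and in the plane we find its exact asymptotic behavior. For the local and the mixed operators,
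\[
\Lambda_k^2\sim \frac{\pi k}{|\Omega|}\qquad\text{as } k\to\infty,
\]
and a corresponding formula holds in the fractional case. The constant $\pi$ is smaller than the value $\sqrt{12}$ suggested by disc packings, so the packing formula valid for $k=1,2$ fails for all large $k$ in every planar domain. As consequences, the Weyl constant of the planar $p-$Laplacian tends to $\pi$ as $p\to\infty$, and Pleijel's nodal domain theorem holds for all large $p$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the higher eigenvalues of the problem
\begin{equation}\label{Eq1}
\left\{
\begin{array}{rclcl}
-a\,\Delta_p u+b\,(-\Delta)^s_p u&=&\lambda|u|^{p-2}u&\text{in}&\Omega,\\
u&=&0&\text{in}&\R^N\setminus\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^N$ is a nonempty bounded open set, $1<p<\infty$ and $0<s<1$. We speak of the \emph{local}, \emph{fractional} and \emph{mixed} cases when $(a,b)$ is $(1,0)$, $(0,1)$ and $(1,1)$, respectively. The associated energy is
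\[
\mathcal{E}_p(u)=a\int_\Omega|\nabla u|^p\,dx+b\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,
\]
defined on the completion $X_p$ of $C_c^\infty(\Omega)$ in the norm $\mathcal{E}_p^{1/p}$. The variational eigenvalues of \eqref{Eq1} are
\begin{equation}\label{minmax}
\lambda_k(p)=\inf\Big\{\max_{u\in\cK}\frac{\mathcal{E}_p(u)}{\|u\|_p^p}:\ \cK\subset X_p\setminus\{0\}\text{ compact and symmetric},\ \iota(\cK)\ge k\Big\}.
\end{equation}
Here $\iota$ is either the Krasnoselskii genus $\gamma$ or the cohomological index $i$ (see \cite{FR,Pe}). All our theorems hold for both choices.

Our aim is to identify the limit of $\lambda_k(p)^{1/p}$ as $p\to\infty$ for every $k$, and to compute its growth in $k$ when $N=2$.

\subsection{Overview of earlier work}

Let $r_k$ be the largest radius such that $\Omega$ contains $k$ disjoint open balls of that radius. In the local case, Juutinen, Lindqvist and Manfredi \cite{JLM} proved that $\lambda_1(p)^{1/p}\to1/r_1$. The fractional counterpart is due to Lindgren and Lindqvist \cite{LL}. Buccheri, da Silva and de Miranda \cite{BSM} studied a system of two mixed equations. When the two fractional orders are both $s$, the limit of its first eigenvalue is $\max\{1/r_1,1/r_1^s\}$.

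Much less is known higher in the spectrum, even in the local case. Juutinen and Lindqvist \cite{JL} proved that $\lambda_2(p)^{1/p}\to 1/r_2$, and that the limits of the higher eigenvalues are eigenvalues of the $\infty-$Laplacian in the viscosity sense. Champion and De Pascale \cite{CD} expressed the limit $\Lambda_k$ as a min-max value of $\|\nabla u\|_\infty/\|u\|_\infty$. Testing with $k$ disjoint cones gives
\begin{equation}\label{pack}
\Lambda_k\le 1/r_k .
\end{equation}
In the plane, the optimality of the hexagonal packing \cite{FT} gives $kr_k^2\to|\Omega|/\sqrt{12}$. It is thus natural to ask whether \eqref{pack} is an equality, at least asymptotically.

This question is the case $p=\infty$ of the problem of finding the constant in the Weyl law
\begin{equation}\label{weylp}
\lambda_k(p)^{N/p}\sim C(N,p)\,k/|\Omega| .
\end{equation}
Such a law was conjectured by Friedlander \cite{Fr} and proved, for the cohomological index, by Mazurowski \cite{Ma}. The proof does not give the constant. To our knowledge, for $N\ge2$ and $1<p\le\infty$ its value was known only for $p=2$. The constant also governs Pleijel-type bounds for the number of nodal domains, see Bobkov \cite{Bo}.

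The geometric analogue of the other endpoint, $p=1$, is Gromov's volume spectrum \cite{Gr,Gu}. Its Weyl law is due to Liokumovich, Marques and Neves \cite{LMN}, and its constant on surfaces was computed by Chodosh and Mantoulidis \cite{CM}. One half of our proof rests on their work.

\subsection{Main results}

For a bounded open set $U\subset\R^N$, let $C_0(U)$ be the space of continuous functions vanishing outside $U$, with the uniform norm. For $d>0$ we introduce the set of \emph{$d$-separated functions}
\[
\cS(U,d)=\big\{g\in C_0(U)\setminus\{0\}:\ g(x)g(y)\ge0\ \text{ whenever }|x-y|<d\big\}
\]
and its index
\[
n(U,d)=\sup\{\iota(\cK):\ \cK\subset\cS(U,d)\text{ compact and symmetric}\}.
\]
Only points of opposite sign are required to be far apart. The set $\cS(U,d)$ is a continuous version of the box complex of the graph joining points at distance at least $d$, so $n(U,d)$ is a topological bound of Lov\'asz type \cite{Lo} for the chromatic number of that graph.

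Let $\omega(t)$ be $t$, $t^s$ or $\min\{t,t^s\}$ in the local, fractional and mixed cases, respectively, and put
\[
R(\Lambda)=\omega^{-1}(1/\Lambda),\qquad d(\Lambda)=\omega^{-1}(2/\Lambda),\qquad \Omega_R=\{x:\dist(x,\R^N\setminus\Omega)>R\}.
\]

\begin{thm}[{\bf Geometric characterization of $\Lambda_k$}]\label{T1}
For every $N\ge1$ and $k\ge1$,
\begin{equation}\label{char}
\Lambda_k:=\lim_{p\to\infty}\lambda_k(p)^{1/p}=\inf\big\{\Lambda>0:\ n\big(\Omega_{R(\Lambda)},d(\Lambda)\big)\ge k\big\}.
\end{equation}
In particular, let $\rho_k=\sup\{r:n(\Omega_r,2r)\ge k\}$. Then $\Lambda_k=1/\rho_k$ in the local case, and also in the mixed case whenever $\rho_k\le1/2$.
\end{thm}

For $k=1$ formula \eqref{char} reads $\Lambda_1=1/\omega(r_1)$, in agreement with \cite{BSM,JLM,LL}. Our main result is the following.

\begin{thm}[{\bf Sharp Weyl law in the plane}]\label{T2}
Let $\Omega\subset\R^2$ be any nonempty bounded open set. In the local and mixed cases,
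\[
\lim_{k\to\infty}\frac{\Lambda_k}{\sqrt k}=\sqrt{\frac{\pi}{|\Omega|}} .
\]
In the fractional case,
\[
\lim_{k\to\infty}\frac{\Lambda_k}{k^{s/2}}=2^{1-s}\Big(\frac{\pi}{|\Omega|}\Big)^{s/2}.
\]
\end{thm}

In the local case it follows that $r_k\Lambda_k\to(\pi/\sqrt{12})^{1/2}=0.952\ldots$, so \eqref{pack} is strict for all large $k$. Since $k\pi\rho_k^2\to|\Omega|$, the spectrum behaves as if $k$ equal discs could fill $\Omega$ with no gaps.

The convergence in \eqref{char} turns out to be uniform in $k$, in the sense of ratios. This gives information for finite $p$.

\begin{thm}[{\bf Weyl constant and Pleijel's theorem for large $p$}]\label{T3}
Consider the local case. There are constants $C_p$, defined for $p>N$ and depending only on $N$ and $p$, such that $C_p\to1$ as $p\to\infty$ and
\begin{equation}\label{unif}
C_p^{-1}\Lambda_k\le\lambda_k(p)^{1/p}\le C_p\Lambda_k\qquad\text{for all } k\text{ and }\Omega .
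\end{equation}
In particular, the constant in \eqref{weylp} satisfies $C(2,p)\to\pi$ as $p\to\infty$. Moreover, let $N=2$ and let $\nu_k$ be the largest number of nodal domains of an eigenfunction with eigenvalue at most $\lambda_k(p)$. Then
\[
\limsup_{k\to\infty}\frac{\nu_k}{k}\le C_p^4\,\frac{\pi}{\sqrt{12}},
\]
and the right-hand side is less than $1$ for all $p$ larger than an absolute constant.
\end{thm}

For comparison, $C(2,2)=4\pi$, and the inequality $\limsup\nu_k/k<1$ for $p=2$ is Pleijel's theorem \cite{Pl}.

Let us describe the proof of Theorem \ref{T2}. The main new step, in Section \ref{S4}, produces a family of index $k$ on the unit torus in which each function has a nodal disc of radius almost $(\pi k)^{-1/2}$. No packing can achieve this. We start from trigonometric polynomials, whose nodal sets are short, as in \cite{Gr,Gu}. We compose each of them with a monotone diffeomorphism selected by a fixed point argument. By duality, the resulting nodal set lies along the creases of a convex function, and this forces it to miss a large disc.

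For the opposite inequality, in Section \ref{S5}, we use power diagrams to turn separated functions into phase transitions of controlled energy. We then adapt the counting scheme of \cite{CM} to the genus. The two bounds match.

Both steps use $N=2$, and we do not determine the constant for $N\ge3$. We also leave open whether the P\'olya-type inequality $\Lambda_k^2\ge\pi k/|\Omega|$ holds for every $k$ in the local case. A union of $k$ equal disjoint discs gives equality.

\section{Notation and background results}\label{S2}

\subsection{Indices and separated functions}

Let $\cK$ be a compact metric space with a free involution. Equivariant maps are called odd. The genus $\gamma(\cK)$ is the least $k$ for which there is an odd continuous map $\cK\to\R^k\setminus\{0\}$. The index $i(\cK)$ is the largest $k$ such that $w^{k-1}\ne0$, where $w\in \check H^1(\cK/\pm;\Z_2)$ is the class of the double cover. Both vanish on the empty set.

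We use the following standard facts \cite{FR}. Both indices are monotone under odd continuous maps and subadditive on finite unions of closed invariant sets. Every closed invariant subset has a closed invariant neighborhood with the same index. Finally, $i\le\gamma$.

We write $\T=\R^2/\Z^2$, and identify functions on $\T$ with periodic functions. For open subsets of $\T$ we define $\cS$ and $n$ by means of the flat distance. Clearly $n(U,d)$ is nondecreasing in $U$ and nonincreasing in $d$, and in $\R^N$ we have $n(tU,td)=n(U,d)$.

\begin{lemma}\label{sub}
We have $n(U_1\cup U_2,d)\le n(U_1,d)+n(U_2,d)$. If any two points of $U$ are at distance less than $d$, then $n(U,d)\le1$.
\end{lemma}

\begin{proof}
Let $\chi_j\ge0$ be continuous and positive exactly on $U_j$. Split a compact symmetric set $\cK\subset\cS(U_1\cup U_2,d)$ into the closed sets $\cK_1=\{\|g\chi_1\|_\infty\ge\|g\chi_2\|_\infty\}$ and $\cK_2=\{\|g\chi_1\|_\infty\le\|g\chi_2\|_\infty\}$. The odd map $g\mapsto g\chi_j$ sends $\cK_j$ into $\cS(U_j,d)$, which proves the first claim. In the second claim no $g\in\cS(U,d)$ changes sign, so the odd map $g\mapsto\int g$ has no zero.
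\end{proof}

We shall use the odd truncation
\[
\tau_\eta(t)=(t-1+\eta)^+-(-t-1+\eta)^+,\qquad 0<\eta<1,
\]
which vanishes exactly for $|t|\le1-\eta$.

\subsection{Phase transitions and closed geodesics}

The results of this subsection are used only in Section \ref{S5}. Let $W(t)=(1+\cos\pi t)/\pi^2$ for $|t|\le1$. Extend $W$ to a smooth even function with $W'>0$ on $(1,\infty)$, quadratic for large $t$. On a closed surface $(\Sigma,\fg)$ put
\[
E_\e(u;\fg)=\int_\Sigma\Big(\frac\e2|\nabla u|^2+\frac{W(u)}{\e}\Big),\qquad c_W=\int_{-1}^1\sqrt{2W}.
\]
Critical points satisfy $|u|\le1$, by the maximum principle. By a \emph{free complex} we mean a finite simplicial complex with a free simplicial involution.

The first result is the equivariant min-max theorem with a Morse index bound. See \cite[Chapter 10]{Gh}, and \cite{GG}, \cite[Section 2]{CM} for this functional.

\begin{thm}\label{A}
Let $X$ be a free complex, and let $c$ be the infimum of $\max_{x\in X}E_\e(\Phi(x);\fg)$ over all odd continuous maps $\Phi:X\to H^1(\Sigma)\setminus\{0\}$. If $c<E_\e(0;\fg)$, then there is a critical point with energy $c$ and Morse index at most $\dim X$.
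\end{thm}

The second is the deep result on which Section \ref{S5} relies. It is specific to this potential $W$.

\begin{thm}[{Chodosh--Mantoulidis \cite[Theorem 3.1]{CM}}]\label{B}
Let $\e_j\to0$, and let $u_j$ be critical points of $E_{\e_j}(\cdot\,;\fg)$ with bounded energy and bounded Morse index. Along a subsequence, $E_{\e_j}(u_j;\fg)/c_W$ converges to the total length of finitely many closed geodesics, possibly repeated and possibly none.
\end{thm}

The third goes back to Morse \cite[Chapter IX]{Mo}; see also \cite[Section 6]{CM}.

\begin{thm}\label{C}
Given $L>0$, there are ellipsoids arbitrarily close to the unit sphere with the following properties. The three principal ellipses have lengths $2\pi$, $2\pi+\alpha$ and $2\pi+2\alpha$ for some $\alpha>0$. Every closed geodesic of length at most $L$ is an iterate of one of them and is nondegenerate.
\end{thm}

\section{Geometric characterization of the $\infty-$eigenvalues}\label{S3}

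\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
The set on the right of \eqref{char} is a half-line, by monotonicity. It is nonempty, as one sees from $k$ bumps with disjoint compact supports. Let $\Lambda^*$ be its infimum. We say that $u$ has \emph{modulus $\Lambda\omega$} if $|u(x)-u(y)|\le\Lambda\omega(|x-y|)$ for all $x,y\in\R^N$. Note that $\omega$ is increasing and subadditive.

{\bf Step 1: the upper bound.} Let $\Lambda>\Lambda^*$, $R=R(\Lambda)$ and $d=d(\Lambda)$. Take a compact symmetric $\cK\subset\cS(\Omega_R,d)$ with $\iota(\cK)\ge k$, normalized so that $\|g\|_\infty=1$ on $\cK$. Define
\[
\ell_g(x)=\sup_{y\in\R^N}\big\{2g^+(y)-1-\Lambda\omega(|x-y|)\big\},\qquad v_g=\tfrac12(\ell_g-\ell_{-g}).
\]
Then $v_g$ is odd and continuous in $g$, has modulus $\Lambda\omega$, and satisfies $|v_g|\le1$. If $g(x)=1$, then $\ell_g(x)=1$, while $\ell_{-g}(x)=-1$ because $g$ is $d$-separated and $\Lambda\omega(d)=2$. Hence $|v_g|=1$ at some point of $\Omega_R$.

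For small $\eta>0$, truncate $v_g$ between the two functions $\pm\Lambda\omega\big((\dist(x,\R^N\setminus\Omega)-\eta)^+\big)$, and then mollify at scale $\eta/2$. We obtain $u_g\in C_c^\infty(\Omega)$ with modulus $\Lambda\omega$, and $g\mapsto u_g$ is odd and continuous in the $C^1$ norm. Since $\Lambda\omega(R)=1$, we have $\|u_g\|_\infty\to1$ as $\eta\to0$, uniformly on $\cK$.

Fix $\eta$. If $a=1$, then $|\nabla u_g|\le\Lambda$. If $b=1$, then
\[
\frac{|u_g(x+z)-u_g(x)|}{\Lambda|z|^s}\le\min\{C|z|^{1-s},\,1,\,C|z|^{-s}\},
\]
and the right-hand side is integrable against $|z|^{-N}dz$. In all cases $\mathcal{E}_p(u_g)\le C\Lambda^p$, with $C$ independent of $p$ and $g$. By equicontinuity, $\|u_g\|_p\to\|u_g\|_\infty$ uniformly on $\cK$. We use $\{u_g\}$ in \eqref{minmax}, and let $p\to\infty$ and then $\eta\to0$. This gives $\limsup\lambda_k(p)^{1/p}\le\Lambda$.

{\bf Step 2: the lower bound.} Let $\liminf\lambda_k(p)^{1/p}<\Lambda<\Lambda'$, and choose $\eta>0$ with $1-2\eta>\Lambda/\Lambda'$. For large $p$ the space $X_p$ embeds in $C_0(\Omega)$. Along a sequence $p\to\infty$ there are thus compact symmetric sets $\cK_p$ with $\iota(\cK_p)\ge k$, on which $\|u\|_\infty=1$ and $\mathcal{E}_p(u)\le\Lambda^p|\Omega|$.

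Every sequence $u_p\in\cK_p$ has a subsequence converging uniformly to a function with modulus $\Lambda\omega$. Indeed, if $a=1$, then $\|\nabla u_p\|_q\le\Lambda|\Omega|^{1/q}$ for $q\le p$. If $b=1$, then H\"older's inequality gives, for each ball $B\supset\overline\Omega$,
\[
\limsup_{p\to\infty}\Big(\iint_{B\times B}\frac{|u_p(x)-u_p(y)|^q}{|x-y|^{sq}}\,dx\,dy\Big)^{1/q}\le\Lambda|B|^{2/q}.
\]
For large $q$ either bound gives compactness, by the Morrey embedding. Letting $q\to\infty$ gives the modulus of the limit.

Consequently, for large $p$ in our sequence, every $u\in\cK_p$ satisfies
\[
|u(x)-u(y)|\le\Lambda\omega(|x-y|)+\eta\qquad\text{for all }x,y\in\R^N.
\]
If $|u(x)|>1-\eta$, it follows that $x\in\Omega_{R(\Lambda')}$. If $u(x)>1-\eta$ and $u(y)<-1+\eta$, it follows that $|x-y|>d(\Lambda')$. Hence $u\mapsto\tau_\eta(u)$ maps $\cK_p$ into $\cS(\Omega_{R(\Lambda')},d(\Lambda'))$, and $\Lambda^*\le\Lambda'$. This proves \eqref{char}.

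Finally, $R=1/\Lambda$ and $d=2/\Lambda$ in the local case. In the mixed case $R$ and $d$ are at least as large, with equality for $\Lambda\ge2$. This gives the last assertion.
\end{proof}

\section{Families of functions with large nodal discs}\label{S4}

This section is devoted to the following lower bound.

\begin{prop}\label{lower}
If $\kappa>3$ and $d<2/(\pi\kappa)$, then $n(\T,d)\ge\lfloor\pi(\kappa-2)^2\rfloor$. In particular,
\[
\liminf_{d\to0}d^2\,n(\T,d)\ge 4/\pi .
\]
\end{prop}

Since $i\le\gamma$, it suffices to treat $\iota=i$.

\subsection{Monotone maps and a criterion for a large disc}

Let $\mathcal V$ be the vector space of smooth maps $Y:\R^2\to\R^2$ such that $Y(x)-Mx$ is $\Z^2$-periodic for some symmetric matrix $M=M_Y$. Thus $M_Y=\int_\T DY$. Let $J$ be the rotation by $\pi/2$, and put
\[
T_Y=\tfrac12J^{t}(DY+DY^t)J,\qquad \cY=\{Y\in\mathcal V:\ T_Y\text{ is positive definite on }\T,\ \tr M_Y=2\}.
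\]
The set $\cY$ is convex and contains the identity. If $Y\in\cY$, then $M_Y$ is positive definite, $Y$ is strongly monotone, and $\det DY>0$. Hence $Y$ is a diffeomorphism of $\R^2$, and it induces a diffeomorphism from $\T$ onto $\R^2/M_Y\Z^2$.

The choice of the center in the next lemma is modelled on Bang's lemma in the plank problem \cite{Ba}.

\begin{lemma}\label{disc}
Let $u\in BV(\T;\{-1,1\})$ and $c>0$. Let $\mu$ be a finite measure on $\T$, with values in the positive semidefinite symmetric matrices, such that
\[
\tr\mu\ge|Du|\qquad\text{and}\qquad\int_\T T_Y:d\mu\le\frac2c\quad\text{for all }Y\in\cY .
\]
Then $u$ is a.e.\ constant in some disc of radius $c$.
\end{lemma}

\begin{proof}
{\bf Step 1: a convex function.} On the space $\{T_Y:Y\in\mathcal V\}$ consider the linear functional
\[
\mathcal L(T)=\int_\T\tr T\,dx-c\int_\T T:d\mu .
\]
We have $\int\tr T_Y=\tr M_Y$. If $T_Y$ is positive definite, then $Y$ is a positive multiple of an element of $\cY$, so $\mathcal L(T_Y)\ge0$. The constant field $I$ belongs to our space. Adding small multiples of it, we see that $\mathcal L\ge0$ on all positive semidefinite fields in the space.

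The field $I$ is interior to the cone of positive semidefinite fields in the space of all continuous symmetric matrix fields on $\T$. By the Krein--Riesz extension theorem, $\mathcal L$ is therefore represented by a positive semidefinite matrix measure. Adding $c\mu$ to it, we obtain a symmetric matrix measure $\sigma\ge c\mu$ with
\[
\int_\T T_Y:d\sigma=\tr M_Y\qquad\text{for all }Y\in\mathcal V .
\]
Linear maps $Y$ give $\sigma(\T)=I$. Periodic maps $Y$ give $\hat\sigma(m)Jm=0$ for $m\in\Z^2\setminus\{0\}$, so the symmetric matrix $\hat\sigma(m)$ is a multiple of $m\otimes m$. Hence $\sigma=I-D^2h$ for a periodic distribution $h$. Then $\varphi=\frac12|x|^2-h$ satisfies
\begin{equation}\label{hess}
D^2\varphi=\sigma\ge c\mu\ge0 .
\end{equation}
In particular $\varphi$ is convex and $h$ is continuous.

{\bf Step 2: the disc.} After a translation and the addition of a constant to $h$, we may assume that $\min h=h(0)=0$. Then $\varphi(0)=0$ and $\varphi\le\frac12|x|^2$. By convexity $\partial\varphi(0)=\{0\}$ and $\varphi\ge0$. If $\xi\in\partial\varphi(x)$, then
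\[
\xi\cdot(\xi-x)\le\varphi(x)+\xi\cdot(\xi-x)\le\varphi(\xi)\le\tfrac12|\xi|^2,
\]
that is, $|\xi-x|\le|x|$. Therefore $\partial\varphi(x)$ has diameter at most $2|x|$.

Let $S$ be the jump set of $u$, so that $|Du|=2\mathcal H^1|_S$. The map $\nabla\varphi$ is locally in $BV$. Its derivative, restricted to the set $S$ of locally finite length, has only a jump part \cite[Section 3.9]{AFP}. The one-sided traces of $\nabla\varphi$ at $x$ belong to $\partial\varphi(x)$. Taking traces in \eqref{hess}, we find
\[
2c\,\mathcal H^1|_S\le(\Delta\varphi)|_S\le2|x|\,\mathcal H^1|_S .
\]
Thus $\mathcal H^1(S\cap B_c(0))=0$, and $u$ is constant in $B_c(0)$.
\end{proof}

\subsection{Trigonometric polynomials on a variable torus}

Fix $\kappa>3$ and put $k=\lfloor\pi(\kappa-2)^2\rfloor$.

\begin{lemma}\label{poly}
To each $t\in S^{k-1}$ and each positive definite symmetric matrix $M$ with $\tr M=2$ one can assign a nonzero real trigonometric polynomial $f_{t,M}$ on $\R^2/M\Z^2$ with the following properties. It is odd in $t$, it depends continuously on $(t,M)$ in $C^1_{\rm loc}(\R^2)$, and
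\[
\int_{\R^2/M\Z^2}\big|\nabla\tanh(f_{t,M}/\e)\big|\,dy\le2\pi\kappa\qquad\text{for every }\e>0 .
\]
\end{lemma}

\begin{proof}
Note that $2I-M=(\det M)M^{-1}$ and $\det M\le1$. The ellipse $D_M=\{z:|(2I-M)z|<\kappa\}$ contains $B_{\kappa/2}(0)$ and has area $\pi\kappa^2/\det M\ge\pi\kappa^2$. Each point of $(1-2/\kappa)D_M$ is at distance less than $1$ from a nearest point of $\Z^2$, and the latter then lies in $D_M$. Comparing areas, $D_M$ contains at least $\pi(\kappa-2)^2\ge k$ points of $\Z^2$.

Choose distinct real numbers $\beta_m$, $m\in\Z^2$. Let $e_m(z)=\cos(2\pi m\cdot z)+\sin(2\pi m\cdot z)$; these functions are orthonormal on $\T$. Define
\[
f_{t,M}(y)=\sum_{m\in\Z^2}\big(\kappa-|(2I-M)m|\big)^+\Big(\sum_{l=1}^kt_l\beta_m^{\,l-1}\Big)e_m(M^{-1}y).
\]
The sum is finite, locally uniformly in $M$. A nonzero polynomial of degree less than $k$ has fewer than $k$ roots, so $f_{t,M}\ne0$.

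The frequencies $M^{-1}m$ which occur have length at most $\kappa'=\kappa/\det M$. Put $v=\tanh(f_{t,M}/\e)$. Let $\ell e\in M\Z^2$ with $|e|=1$ and $\ell>0$. On any line with direction $e$, the function $f_{t,M}$ is an $\ell$-periodic trigonometric polynomial of degree at most $\kappa'\ell$. It is constant or has at most $2\kappa'\ell$ critical points per period. So the variation of $v$ over a period is at most $4\kappa'\ell$. Integrating over the torus,
\[
\int_{\R^2/M\Z^2}|\partial_ev|\,dy\le4\kappa'\det M=4\kappa .
\]
By density this holds for all unit vectors $e$. The mean of $|\partial_ev|$ over $e\in S^1$ is $\frac2\pi|\nabla v|$, and the lemma follows.
\end{proof}

\subsection{The fixed point argument}

For $u\in C^1(\T)$ and $Y\in\mathcal V$ put
\[
\mu_u=\frac{\nabla u\otimes\nabla u}{|\nabla u|}\,dx,\qquad A(u,Y)=\int_\T T_Y:d\mu_u=\int_\T\frac{J\nabla u\cdot DY\,J\nabla u}{|\nabla u|}\,dx,
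\]
where the integrands are zero if $\nabla u=0$. The functional $A$ is linear in $Y$, and it is even and $C^1$-continuous in $u$.

Suppose that $u=v\circ Y$ with $Y\in\cY$. Since $DY\,J\,DY^t=(\det DY)J$, we have
\begin{equation}\label{diag}
A(v\circ Y,Y)\le\int_\T|DY\,J\nabla u|\,dx=\int_\T|\nabla v(Y)|\det DY\,dx=\int_{\R^2/M_Y\Z^2}|\nabla v|\,dy .
\end{equation}
This bounds $A(u,\cdot)$ at one map only, whereas Lemma \ref{disc} requires a bound on all of $\cY$. We therefore choose $Y$ so that it maximizes $A(v\circ Y,\cdot)$.

\begin{proof}[{\bf Proof of Proposition \ref{lower}}]
Let $Y_1=\mathrm{id},Y_2,\dots$ be a sequence in $\cY$ whose differentials are uniformly dense in $\{DY:Y\in\cY\}$. Put $c=1/(\pi\kappa)$, so that $d<2c$.

{\bf Step 1: the families.} Fix $j\ge2$. For $\theta$ in the simplex $\Delta=\{\theta\in[0,1]^j:\sum\theta_l=1\}$, let $Y_\theta=\sum\theta_lY_l$ and $M_\theta=M_{Y_\theta}$. Define
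\[
u_{t,\theta}=\tanh\big(f_{t,M_\theta}\circ Y_\theta/\e_j\big)\in C^1(\T),\qquad (t,\theta)\in S^{k-1}\times\Delta .
\]
The zero set of $f_{t,M_\theta}\circ Y_\theta$ is negligible. By Dini's theorem we can choose $\e_j>0$ so that
\begin{equation}\label{pure}
\int_\T(1-|u_{t,\theta}|)\,dx\le 1/j\qquad\text{for all }(t,\theta).
\end{equation}
Following Nash \cite{Na}, set
\[
G_l(t,\theta)=\big(A(u_{t,\theta},Y_l)-A(u_{t,\theta},Y_\theta)\big)^+,\qquad F_l(t,\theta)=\frac{\theta_l+G_l}{1+G_1+\dots+G_j}.
\]
The map $F:S^{k-1}\times\Delta\to\Delta$ is continuous and even in $t$. By Lemma \ref{fix} in the Appendix, the compact set $\cK_j=\{(t,\theta):F(t,\theta)=\theta\}$, with the involution $(t,\theta)\mapsto(-t,\theta)$, satisfies $i(\cK_j)\ge k$.

On $\cK_j$ we have $G_l=\theta_l(G_1+\dots+G_j)$. If the sum were positive, then $A(u_{t,\theta},Y_l)>A(u_{t,\theta},Y_\theta)$ whenever $\theta_l>0$, contrary to linearity. So all the $G_l$ vanish. By \eqref{diag} and Lemma \ref{poly},
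\begin{equation}\label{all}
A(u_{t,\theta},Y_l)\le A(u_{t,\theta},Y_\theta)\le2\pi\kappa=2/c\qquad\text{for }(t,\theta)\in\cK_j,\ l\le j .
\end{equation}

{\bf Step 2: the limit $j\to\infty$.} Write $\bar u(x)$ for the mean of $u$ over $B_c(x)$. We claim that
\begin{equation}\label{claim}
\lim_{j\to\infty}\ \min_{(t,\theta)\in\cK_j}\|\bar u_{t,\theta}\|_\infty=1 .
\end{equation}
For each $j$ let $u_j=u_{t,\theta}$ with $(t,\theta)\in\cK_j$. By \eqref{all} with $l=1$, we have $\int|\nabla u_j|\le2/c$. Thus any subsequence has a further subsequence along which $u_j\to u$ in $L^1(\T)$ and $\mu_{u_j}\to\mu$ weakly as measures.

By \eqref{pure}, $|u|=1$ a.e. By lower semicontinuity, $\tr\mu\ge|Du|$. By \eqref{all} and density, $\int T_Y:d\mu\le2/c$ for all $Y\in\cY$. Lemma \ref{disc} gives $\|\bar u\|_\infty=1$. Since $\bar u_j\to\bar u$ uniformly, \eqref{claim} follows.

{\bf Step 3: separation.} Since $d<2c$, there is $\eta\in(0,1)$ such that $|B_c(x)\cap B_c(y)|\ge\eta\pi c^2$ whenever $|x-y|<d$. Suppose that $|u|\le1$, $\bar u(x)>1-\eta$ and $\bar u(y)<-1+\eta$. Then
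\[
2|B_c(x)\cap B_c(y)|\le\int_{B_c(x)}(1-u)+\int_{B_c(y)}(1+u)<2\eta\pi c^2,
\]
so $|x-y|\ge d$. By \eqref{claim}, for large $j$ the odd continuous map $(t,\theta)\mapsto\tau_\eta(\bar u_{t,\theta})$ therefore sends $\cK_j$ into $\cS(\T,d)$. Hence $n(\T,d)\ge k$.
\end{proof}

\section{The matching upper bound}\label{S5}

\begin{prop}\label{upper}
We have $\limsup_{d\to0}d^2\,n(\T,d)\le4/\pi$.
\end{prop}

This time it suffices to treat $\iota=\gamma$.

\subsection{From separated functions to phase transitions}

\begin{lemma}\label{power}
Let $n(\T,d)\ge k$ and $0<d'<d$. There is a free complex $X$ with $\gamma(X)\ge k$ such that, for every small $\e>0$, there is an odd continuous map $t\mapsto u_t$ from $X$ to $H^1(\T)$ with $|u_t|\le1$ and $E_\e(u_t)\le2c_W/d'$.
\end{lemma}

\begin{proof}
Cover $\T$ by open discs of radius $(d-d')/2$ with distinct centers $x_1,\dots,x_q$. Let
\[
X=\Big\{t\in\R^q:\ \sum|t_l|=1,\ \ t_lt_m\ge0\text{ whenever }\dist(x_l,x_m)<d'\Big\}.
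\]
This is a symmetric subcomplex of the boundary of the cross-polytope. A function $g\in\cS(\T,d)$ does not change sign in any of the discs. The vector of its integrals over the discs is thus nonzero, and after normalization it lies in $X$. Hence $\gamma(X)\ge k$.

Let $H$ be the solution of $H'=\sqrt{2W(H)}$ with $H(0)=0$. It is odd, $H(\pm\infty)=\pm1$, $0<H'(\zeta)\le Ce^{-|\zeta|}$, and $\int_\R (H')^2=c_W$. For $t\in X$ define
\[
P_\pm(y)=\max_l\,t_l^\pm e^{-\dist(y,x_l)^2},\qquad w=\frac1{2d'}\log\frac{P_+}{P_-},\qquad u_t=H(w/\e),
\]
with $u_t=\pm1$ if $P_\mp\equiv0$. Equivalently, $u_t=\Theta(z)$, where $z=(P_+-P_-)/(P_++P_-)$ and $\Theta(z)=H(\operatorname{artanh}z/(d'\e))$. The function $z$ is odd in $t$ and depends continuously on $t$ in $H^1(\T)$. Also $\Theta\in C^1([-1,1])$ when $2d'\e<1$. Thus $t\mapsto u_t$ is odd and continuous.

To estimate the energy, we may assume that $t$ has entries of both signs. Call the points of $x_l+\Z^2$ \emph{sites} of weight $|t_l|$ if $t_l\neq0$, and give them the sign of $t_l$. On $\R^2$ the function $w$ is piecewise affine, and $\nabla w=(\xi-\xi')/d'$ a.e., where $\xi$ and $\xi'$ are the positive and negative sites attaining $P_+$ and $P_-$. In particular $|\nabla w|\ge1$ a.e. We claim that
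\begin{equation}\label{level}
\int_{\{w=\zeta\}}|\nabla w|\,d\mathcal H^1\le\frac2{d'}\qquad\text{for a.e. }\zeta\in\R,
\end{equation}
where the level set is taken in $\T$.

Multiply the weights of the negative sites by $e^{2d'\zeta}$. Let $Q_\xi$ be the set of $y$ at which the site $\xi$ maximizes its weight times $e^{-|y-\xi|^2}$. The sets $Q_\xi$ with nonempty interior form a periodic tiling by convex polygons, known as a power diagram. On an edge shared with $Q_{\xi'}$, the outer normal to $Q_\xi$ is $(\xi'-\xi)/|\xi'-\xi|$. Apply the divergence theorem to $y-\xi$ in $Q_\xi$ and sum over one period. We get
\[
2=\sum_{\text{edges}}\mathcal H^1(Q_\xi\cap Q_{\xi'})\,|\xi-\xi'| .
\]
For a.e.\ $\zeta$, the set $\{w=\zeta\}$ consists, up to a set of zero length, of the edges between sites of opposite sign, and $|\nabla w|=|\xi-\xi'|/d'$ there. This proves \eqref{level}.

Using $|\nabla w|\ge1$, the coarea formula and \eqref{level}, we conclude that
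\[
E_\e(u_t)=\int_\T\frac{H'(w/\e)^2}{\e}\,\frac{|\nabla w|^2+1}{2}\,dy\le\int_\T\frac{H'(w/\e)^2}{\e}|\nabla w|^2\,dy\le\frac{2c_W}{d'} .\qedhere
\]
\end{proof}

\subsection{Counting on the sphere}

The next lemma is a version for the genus of the lower bound in \cite{CM} for the widths of the round sphere $(S^2,\fg_0)$. The use of the ellipsoid and the count of its lengths come from that paper. We obtain the strict monotonicity of the min-max values by perturbing the metric.

\begin{lemma}\label{count}
Let $X$ be a free complex and $L_0>0$. Suppose that for every small $\e$ there is an odd continuous map $X\to H^1(S^2)$ on whose image $E_\e(\cdot\,;\fg_0)\le c_WL_0$. Then $\gamma(X)\le(L_0/2\pi+1)^2$.
\end{lemma}

\begin{proof}
Put $k=\gamma(X)$ and fix $L>L_0$. For a metric $\fg$ and $1\le j\le k$, let
\[
c_{j,\e}(\fg)=\inf_{X',\,\Phi}\ \max_{x\in X'}E_\e(\Phi(x);\fg),\qquad w_j(\fg)=\limsup_{\e\to0}\frac{c_{j,\e}(\fg)}{c_W}.
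\]
The infimum is over free complexes $X'$ with $\gamma(X')\ge j$ and $\dim X'\le\dim X$, and over odd continuous maps $\Phi:X'\to H^1(S^2)$. Since $E_\e(0;\fg)\to\infty$, maps of bounded energy omit $0$ for small $\e$.

Let $\fg$ be an ellipsoid metric from Theorem \ref{C}, so close to $\fg_0$ that $w_k(\fg)<L$. Let $\Gamma$ be the union of its principal ellipses.

{\bf Step 1: the possible values.} Take a smooth $\psi\ge0$ vanishing exactly on $\Gamma$, and put $\fg_\tau=(1+\tau\psi)\fg$ for $\tau\ge0$. Since $\psi$ and $\nabla\psi$ vanish on $\Gamma$, the principal ellipses are geodesics of $\fg_\tau$, with unchanged lengths. By compactness and nondegeneracy, for small $\tau$ their iterates are the only closed geodesics of $\fg_\tau$ of length at most $L$. Moreover,
\begin{equation}\label{conf}
E_\e(u;\fg_\tau)=E_\e(u;\fg)+\tau q_\e(u),\qquad q_\e(u)=\frac1\e\int\psi\,W(u)\,d\mathrm{vol}_{\fg} .
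\end{equation}
In particular $w_j(\fg)\le w_j(\fg_\tau)\le(1+\tau\max\psi)w_j(\fg)$.

Apply Theorem \ref{A} to almost optimal complexes, along a sequence $\e\to0$ realizing $w_j(\fg_\tau)$. The critical points so obtained have Morse index at most $\dim X$. By Theorem \ref{B}, for small $\tau\ge0$ the number $w_j(\fg_\tau)$ belongs to the locally finite set
\[
\mathcal W=\{2\pi m+l\alpha:\ m,l\in\Z,\ 0\le l\le2m\}.
\]
We can therefore fix $\tau>0$ such that $w_j(\fg_\tau)=w_j(\fg)=:w_j$ for all $j\le k$.

{\bf Step 2: $w_j<w_{j+1}$ for $j<k$.} There are finitely many functions equal to $1$ or $-1$ on each component of $S^2\setminus\Gamma$. Let $\mathcal N$ be the union of disjoint open $L^1$-balls of equal radius centered at these functions. The map $u\mapsto-u$ permutes these balls freely, so compact symmetric subsets of $\mathcal N$ have genus at most $1$.

There is $\delta>0$ such that, for all small $\e$,
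\begin{equation}\label{near}
E_\e(u;\fg)\le c_WL\quad\text{and}\quad q_\e(u)\le\delta\qquad\Longrightarrow\qquad u\in\mathcal N .
\end{equation}
Indeed, consider a sequence with $\e\to0$, bounded energy and $q_\e(u)\to0$. By the Modica--Mortola compactness theorem \cite{Md}, a subsequence converges in $L^1$ to a function with values $\pm1$. By the Cauchy--Schwarz inequality,
\[
\int\sqrt\psi\,\sqrt{2W(u)}\,|\nabla u|\le2\sqrt{q_\e(u)E_\e(u;\fg)}\to0 .
\]
So the limit is locally constant outside $\Gamma$, and \eqref{near} follows.

For every small $\e$ there is an admissible pair $X',\Phi$ with $\gamma(X')\ge j+1$ and
\[
\max_{X'}E_\e(\Phi;\fg_\tau)\le\min\{c_WL,\ c_Ww_{j+1}+\tau\delta/4\}.
\]
The function $q=q_\e\circ\Phi$ is even and continuous. After subdividing $X'$, we find a symmetric subcomplex $X''$ with $\{q\ge\delta\}\subset X''\subset\{q>\delta/2\}$. By \eqref{near}, the set $\{q\le\delta\}$ has genus at most $1$, so $\gamma(X'')\ge j$. By \eqref{conf}, $E_\e(\Phi;\fg)\le c_Ww_{j+1}-\tau\delta/4$ on $X''$. Hence $w_j\le w_{j+1}-\tau\delta/(4c_W)$.

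{\bf Step 3: conclusion.} The numbers $w_1,\dots,w_k$ are distinct elements of $\mathcal W\cap[0,L]$. Thus
\[
k\le\sum_{0\le m\le L/2\pi}(2m+1)\le(L/2\pi+1)^2,
\]
and we let $L\downarrow L_0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{upper}}]
We transplant the functions of Lemma \ref{power} to the sphere by cutting and pasting, in the spirit of \cite{LMN}.

Fix a small $\eta>0$. Divide $S^2$ into geodesic triangles, each contained in a smooth $(1+\eta)$-bi-Lipschitz chart. Cut their planar images by square grids with a common small mesh. The grid squares meeting these images have total area at most $4\pi(1+C\eta)$. They can be translated to distinct cells of a square grid on the torus $\R^2/\ell\Z^2$, with $\ell\le2\sqrt\pi\,(1+C\eta)$. We obtain a finite union of smooth arcs $Z\subset S^2$ and an injective, locally $(1+\eta)$-bi-Lipschitz map
\[
\Psi:S^2\setminus Z\to\R^2/\ell\Z^2 .
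\]
Both depend only on $\eta$.

Let $k=n(\T,d)$, which is finite by Lemma \ref{sub}, and let $d'=(1-\eta)d$. Take $X$ and $u_t$ from Lemma \ref{power}, with $\e/\ell$ in place of $\e$. Put $b_\e=\dist(\cdot,Z)/\e$ and
\[
\tilde u_t=\max\big\{-b_\e,\ \min\{u_t(\Psi/\ell),\,b_\e\}\big\}.
\]
This function is Lipschitz on $S^2$ and vanishes on $Z$. The map $t\mapsto\tilde u_t$ is odd and continuous into $H^1(S^2)$.

The truncation acts only in the $\e$-neighborhood of $Z$, which has area at most $C_\eta\e$. Where it acts, the energy density is at most $C/\e$. By scaling,
\[
E_\e(\tilde u_t;\fg_0)\le(1+C\eta)\,\ell\,\frac{2c_W}{d'}+C_\eta\le c_W\Big((1+C\eta)\frac{4\sqrt\pi}{d}+C_\eta\Big),
\]
with $C_\eta$ independent of $d$ and $\e$. Lemma \ref{count} gives $\sqrt k\le(1+C\eta)\frac{2}{\sqrt\pi\,d}+C_\eta$. We let $d\to0$ and then $\eta\to0$.
\end{proof}

\section{The Weyl law and its consequences for finite $p$}\label{S6}

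\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
{\bf Step 1: squares.} Let $Q=(0,1)^2$. The set $\T\setminus Q$ is covered by $O(1/d)$ open discs of radius $d/2$, and the distance in $\T$ does not exceed the Euclidean one. By Lemma \ref{sub}, $n(\T,d)\le n(Q,d)+O(1/d)$. Placing $Q$ in a square torus of side $1+d$, we also get $n(Q,d)\le n(\T,d/(1+d))$. By Propositions \ref{lower} and \ref{upper} and by scaling, every open square $Q$ satisfies
\begin{equation}\label{square}
\lim_{d\to0}d^2n(Q,d)=4|Q|/\pi .
\end{equation}

{\bf Step 2: general sets.} For $\Lambda\ge2$, the ratio $R(\Lambda)/d(\Lambda)$ is a constant $\vartheta\le1/2$. It equals $2^{-1/s}$ in the fractional case and $1/2$ otherwise. We claim that
\begin{equation}\label{omega}
\lim_{d\to0}d^2n(\Omega_{\vartheta d},d)=4|\Omega|/\pi .
\end{equation}
Given $\eta>0$, take the squares of a fine grid contained in $\Omega$, shrink them slightly, and discard a few. In this way we find $m^2$ pairwise disjoint closed squares $Q_l\subset\Omega$, of equal side $h$, with $m^2h^2>|\Omega|-\eta$.

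Cut an open square $Q$ of side $mh$ into $m^2$ open squares of side $h$, and let $U$ be their union. As in Step 1, $n(Q,d)\le n(U,d)+O(1/d)$. For small $d$ the squares $Q_l$ lie in $\Omega_{\vartheta d}$ and are at mutual distance greater than $d$. Translating the components of $U$ onto their interiors maps $\cS(U,d)$ into $\cS(\Omega_{\vartheta d},d)$. By \eqref{square}, the lower limit in \eqref{omega} is at least $4(|\Omega|-\eta)/\pi$.

Conversely, $\Omega_{\vartheta d}$ is covered by the open squares of side $h+4d$ concentric with the $Q_l$, together with
\[
G=\big\{x\in\Omega_{\vartheta d}:\ \dist(x,\textstyle\bigcup_l Q_l)>d\big\}.
\]
Take a maximal set of points of $G$ at mutual distances at least $\vartheta d$. The open discs of radius $\vartheta d/2$ around them are disjoint and lie in $\Omega\setminus\bigcup Q_l$. So there are at most $C\eta/d^2$ such points. The open discs of radius $\vartheta d\le d/2$ around them cover $G$. By Lemma \ref{sub} and \eqref{square}, the upper limit in \eqref{omega} is at most $4|\Omega|/\pi+C\eta$. This proves \eqref{omega}.

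{\bf Step 3: conclusion.} By \eqref{char} and \eqref{omega}, $d(\Lambda_k)\sim2\sqrt{|\Omega|/(\pi k)}$ as $k\to\infty$. Since $\Lambda_k=2/\omega(d(\Lambda_k))$, the theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
{\bf Step 1: the first inequality in \eqref{unif}.} Let $A_p$ be the best constant in Morrey's inequality
\[
\max_{|z|\le1}|u(z)-u(0)|\le A_p\|\nabla u\|_{L^p(B_1)} .
\]
If $u_p(0)=0$ and $\|\nabla u_p\|_{L^p(B_1)}\le1$ with $p\to\infty$, a subsequence converges uniformly to a $1$-Lipschitz function. Hence $\limsup A_p\le1$. We set
\[
C_p=\max\Big\{A_p|B_1|^{1/p},\ \frac{p}{p-1}(2p)^{N/p}\Big\},
\]
so that $C_p\to1$.

If $u\in W^{1,p}(\R^N)$ has a zero in every closed ball of radius $r$, then $|u(x)|^p\le A_p^pr^{p-N}\int_{B_r(x)}|\nabla u|^p$ for all $x$. Integrating in $x$ gives $\|u\|_p\le C_pr\|\nabla u\|_p$. In other words,
\begin{equation}\label{ball}
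C_pr\|\nabla u\|_p<\|u\|_p\quad\Longrightarrow\quad u\text{ has no zero in some closed ball of radius }r .
\end{equation}
Suppose that $C_pr\lambda_k(p)^{1/p}<1$. By \eqref{ball}, the odd continuous map
\[
u\mapsto g,\qquad g(x)=\Big(\min_{\overline B_r(x)}u\Big)^+-\Big(\min_{\overline B_r(x)}(-u)\Big)^+,
\]
sends an almost optimal set in \eqref{minmax} into $\cS(\Omega_r,2r)$. Hence $\rho_k\ge r$, and so $\Lambda_k\le C_p\lambda_k(p)^{1/p}$.

{\bf Step 2: the second inequality in \eqref{unif}.} Let $r<\rho<\rho_k$, and take a compact symmetric $\cK\subset\cS(\Omega_\rho,2\rho)$ with $\iota(\cK)\ge k$. For $0\le f\in C_0(\Omega_\rho)$ put
\[
Pf(x)=\sup_yf(y)(r-|x-y|)^+,\qquad M_\delta f(x)=\max_{\overline B_\delta(x)}f .
\]
Then $|\nabla Pf|\le M_rf$ a.e., and $Pf\ge(1-1/p)\,r\,M_{r/p}f$. Moreover
\[
|B_{r/p}|\,(M_rf(x))^p\le\int_{B_{2r}(x)}(M_{r/p}f)^p,
\]
which gives $\|M_rf\|_p\le(2p)^{N/p}\|M_{r/p}f\|_p$. Thus $r\|\nabla Pf\|_p\le C_p\|Pf\|_p$.

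For $g\in\cK$ the functions $Pg^+$ and $Pg^-$ have disjoint supports, contained in a fixed compact subset of $\Omega$. So $v_g=Pg^+-Pg^-$ satisfies the same inequality. The map $g\mapsto v_g$ is odd and continuous in the uniform norm, and after mollification it is continuous into $W^{1,p}_0(\Omega)$. Mollification does not increase $\|\nabla v_g\|_p$, and it changes $\|v_g\|_p$ arbitrarily little, uniformly on $\cK$. Hence $\lambda_k(p)^{1/p}\le C_p/r$.

This proves \eqref{unif}. Together with Theorem \ref{T2}, it gives $\pi C_p^{-2}\le C(2,p)\le\pi C_p^2$.

{\bf Step 3: nodal domains.} Let $u$ be an eigenfunction with eigenvalue $\lambda\le\lambda_k(p)$, and let $D$ be one of its nodal domains. Testing the equation with $u1_D\in W^{1,p}_0(\Omega)$ gives $\|\nabla(u1_D)\|_p=\lambda^{1/p}\|u1_D\|_p$. By \eqref{ball} and \eqref{unif}, $D$ contains a disc of any radius less than $1/(C_p^2\Lambda_k)$. Distinct nodal domains give disjoint discs, so $r_{\nu_k}\ge1/(C_p^2\Lambda_k)$. Since $jr_j^2\to|\Omega|/\sqrt{12}$ as $j\to\infty$, Theorem \ref{T2} yields
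\[
\limsup_{k\to\infty}\frac{\nu_k}{k}\le\frac{|\Omega|\,C_p^4}{\sqrt{12}}\lim_{k\to\infty}\frac{\Lambda_k^2}{k}=C_p^4\frac{\pi}{\sqrt{12}} .\qedhere
\]
\end{proof}

\section{Appendix}

Here we prove the topological lemma used in Section \ref{S4}. It is a special case of Dold's fixed point transfer \cite{Do}.

\begin{lemma}\label{fix}
Let $\Delta$ be a simplex of dimension $q\ge1$, let $k\ge2$, and let $F:S^{k-1}\times\Delta\to\Delta$ be continuous with $F(-t,\theta)=F(t,\theta)$. Then $\cK=\{(t,\theta):F(t,\theta)=\theta\}$ satisfies $i(\cK)\ge k$.
\end{lemma}

\begin{proof}
We regard $\Delta$ as a subset of $\R^q$. Let $\mathcal U$ be a closed invariant neighborhood of $\cK$ in $S^{k-1}\times\Delta$ with $i(\mathcal U)=i(\cK)$. Approximate $F$ uniformly by a smooth map $\tilde F$, even in $t$, with values in the interior of $\Delta$. By Sard's theorem, after adding a small constant to $\tilde F$ we may assume that $0$ is a regular value of $(t,\theta)\mapsto\theta-\tilde F(t,\theta)$. The zero set $\mathcal M$ of this map is a closed invariant manifold of dimension $k-1$. It lies in $\mathcal U$ if the approximation is close enough.

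Consider the projection $\Pi:\mathcal M/\pm\to\R P^{k-1}$. Its fiber over a regular value $[t]$ is in bijection with the zeros of $\theta\mapsto\theta-\tilde F(t,\theta)$, all of which are nondegenerate. This map has Brouwer degree $1$ on $\Delta$, so the fiber has an odd number of points.

Thus $\Pi$ has degree $1$ modulo $2$, and it is injective on $H^{k-1}(\R P^{k-1};\Z_2)$. The class $w$ of the double cover $\mathcal M\to\mathcal M/\pm$ is the pull-back by $\Pi$ of the generator of $H^1(\R P^{k-1};\Z_2)$. Therefore $w^{k-1}\ne0$, and $i(\cK)=i(\mathcal U)\ge i(\mathcal M)\ge k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Ba} T. Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951).

\bibitem{Bo} V. Bobkov, \emph{On Pleijel-type nodal domain bounds for the $p$-Laplacian}, arXiv:2606.31305.

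\bibitem{BSM} S. Buccheri, J. V. da Silva and L. H. de Miranda, \emph{A system of local/nonlocal $p$-Laplacians: the eigenvalue problem and its asymptotic limit as $p\to\infty$}, Asymptot. Anal. 128 (2022).

\bibitem{CD} T. Champion and L. De Pascale, \emph{Asymptotic behaviour of nonlinear eigenvalue problems involving $p$-Laplacian-type operators}, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007).

\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. Inst. Hautes \'Etudes Sci. 137 (2023).

\bibitem{Do} A. Dold, \emph{The fixed point transfer of fibre-preserving maps}, Math. Z. 148 (1976).

\bibitem{FR} E. Fadell and P. Rabinowitz, \emph{Bifurcation for odd potential operators and an alternative topological index}, J. Funct. Anal. 26 (1977).

\bibitem{FT} L. Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.

\bibitem{Fr} L. Friedlander, \emph{Asymptotic behavior of the eigenvalues of the $p$-Laplacian}, Comm. Partial Differential Equations 14 (1989).

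\bibitem{GG} P. Gaspar and M. Guaraco, \emph{The Allen--Cahn equation on closed manifolds}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{Gh} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory}, Cambridge University Press, 1993.

\bibitem{Gr} M. Gromov, \emph{Dimension, non-linear spectra and width}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988.

\bibitem{Gu} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. 18 (2009).

\bibitem{JL} P. Juutinen and P. Lindqvist, \emph{On the higher eigenvalues for the $\infty$-eigenvalue problem}, Calc. Var. Partial Differential Equations 23 (2005).

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. Manfredi, \emph{The $\infty$-eigenvalue problem}, Arch. Ration. Mech. Anal. 148 (1999).

\bibitem{LL} E. Lindgren and P. Lindqvist, \emph{Fractional eigenvalues}, Calc. Var. Partial Differential Equations 49 (2014).

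\bibitem{LMN} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018).

\bibitem{Lo} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978).

\bibitem{Ma} L. Mazurowski, \emph{A Weyl law for the $p$-Laplacian}, arXiv:1910.11855.

\bibitem{Md} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987).

\bibitem{Mo} M. Morse, \emph{The Calculus of Variations in the Large}, Amer. Math. Soc. Colloq. Publ. 18, 1934.

\bibitem{Na} J. Nash, \emph{Non-cooperative games}, Ann. of Math. 54 (1951).

\bibitem{Pe} K. Perera, \emph{Nontrivial critical groups in $p$-Laplacian problems via the Yang index}, Topol. Methods Nonlinear Anal. 21 (2003).

\bibitem{Pl} \AA. Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. 9 (1956).

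\end{thebibliography}

\end{document}
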